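# Symplectic canonical classes and the symplectic cone of 4-manifolds with $b^+=1$: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Liu showed that a closed symplectic 4-manifold with $b^+=1$ has only one symplectic canonical class up to sign and diffeomorphism, and only one up to sign if it is minimal. We deduce this from Taubes' existence theorem for pseudo-holomorphic curves by minimizing one positive integer. The proof has no cases and uses no wall crossing, Gromov–Taubes invariants, minimal models or classification results. Adding wall crossing and an inflation lemma proved here, we also recover their description of the symplectic cone.

## §1. Introduction

Let $M$ be a closed, connected, oriented smooth 4-manifold with $b^+=1$ which carries a symplectic form inducing its orientation. Each such form $\omega$ has a canonical class $K_\omega=-c_1(TM,\omega)\in H^2(M;\mathbf Z)$. This class is constant under deformation, natural under diffeomorphisms, and satisfies $K_{-\omega}=-K_\omega$. The main theorem of Li and Liu's paper [LL3] says that pull-back and change of sign produce all symplectic canonical classes from any one of them.

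Write $\mathcal E$ for the set of classes of smoothly embedded spheres of square $-1$, and call $M$ minimal if $\mathcal E=\emptyset$.

**Theorem 1.** For any two symplectic canonical classes $K,K'$ of $M$ there is an orientation-preserving diffeomorphism $\phi$ with $\phi^*K'=\pm K$. If $M$ is minimal, then $K'=\pm K$.

The proof in [LL3] has three parts.

- For minimal manifolds that are neither rational nor ruled, it combines Liu's inequalities $K^2\ge0$, $K\cdot\omega\ge0$ ([Liu]) with an analysis of the Seiberg–Witten and Gromov–Taubes invariants. The cases $K^2>0$, $K$ torsion, and $K$ non-torsion of square zero are treated separately.
- For minimal rational and ruled manifolds, it computes directly, using positive scalar curvature and wall crossing ([LL2]).
- For non-minimal manifolds, it matches smooth and symplectic minimal reductions by a refinement of [L1].

The later accounts known to us, such as [L2], quote the theorem from [LL3].

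Our proof replaces all three parts by one argument. Take integral symplectic forms $\omega,\omega'$ with $\omega\cdot\omega'>0$, and move $\omega'$ by reflections in $(-1)$-spheres until this integer is least. Then $\omega'$ is non-negative on all curves of a generic $\omega$-compatible almost complex structure. Applying Taubes' theorem once to each form shows that their Spin$^c$ structures agree. The quoted results on curves and gauge theory are also inputs to [LL3], and none of them compares two symplectic forms.

Both steps have precedents. Applying Taubes' theorem in both directions is how one shows that *cohomologous* forms have the same Spin$^c$ structure (see [S]), and a related inequality between two canonical classes is in [LL2]. Successive reflections in $(-1)$-spheres are used in [FM] and [L1]. Choosing an extremal point of an orbit is the usual way to reach a chamber of a reflection group ([H, §1.12]). What we add is the observation that the comparison works whenever no $(-1)$-sphere separates the two classes, so that these devices suffice for the whole theorem.

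The same method gives the results of [LL3] on the symplectic cone. Let $\mathcal P\subset H^2(M;\mathbf R)$ be the set of classes of positive square, which has two components. Let $\mathcal C\subset\mathcal P$ be the set of classes of symplectic forms, and $\mathcal C_K$ the set of classes of those with canonical class $K$. Put $\mathcal E_K=\{E\in\mathcal E\mid K\cdot E=-1\}$.

**Theorem 2.** If $M$ is minimal, $\mathcal C_K$ contains every component of $\mathcal P$ that it meets. In particular $\mathcal C=\mathcal P$.

**Theorem 3.** If $\mathcal{FP}$ is a component of $\mathcal P$ that meets $\mathcal C_K$, then
$$\mathcal C_K\cap\mathcal{FP}=\{a\in\mathcal{FP}\mid a\cdot E>0\text{ for all }E\in\mathcal E_K\}.$$

**Theorem 4.** $\mathcal C=\{a\in\mathcal P\mid a\cdot E\neq0\text{ for all }E\in\mathcal E\}$.

In [LL3], Theorems 2 and 3 are phrased in terms of the component containing $\mathcal C_K$. Our wording is equivalent whenever there is such a component. It remains correct when $\mathcal C_K$ meets both, as happens if $2K=0$.

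For these three theorems we keep the strategy of [Bi], [Mc2] and [LL3]: find curves by wall crossing, then inflate as in [LM]. We inflate along a whole reducible curve with real weights, so no embedded representative, blow-up formula or theory of reduced classes is needed.

In §2 we state the results that we quote. Theorem 1 is proved in §3, and Theorems 2–4 in §4.

**Conventions.** Symplectic forms induce the given orientation and diffeomorphisms preserve it. Homology and cohomology are identified by Poincaré duality. In intersection products, a closed form or a curve stands for its class. A *$J$-curve* is a somewhere injective $J$-holomorphic map from a closed connected Riemann surface, up to reparametrization.

## §2. Seiberg–Witten invariants and pseudo-holomorphic curves

### §2.1. Results used for the canonical class

Since $b^+=1$, a Spin$^c$ structure $\mathcal L$ has two Seiberg–Witten invariants in $\Lambda^*H^1(M;\mathbf Z)$, one for each chamber of metrics and perturbations (see [OT]). A component $\mathcal{FP}$ of $\mathcal P$ selects one chamber, which contains Taubes' large perturbations for every symplectic form with class in $\mathcal{FP}$. The component $-\mathcal{FP}$ selects the other. Call $\mathcal L$ *$\mathcal{FP}$-basic* if its invariant in the chamber selected by $\mathcal{FP}$ is non-zero. This notion depends only on $\mathcal{FP}$ and the oriented smooth manifold.

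The group $H^2(M;\mathbf Z)$ acts freely and transitively on Spin$^c$ structures, with $c_1(\mathcal L\otimes e)=c_1(\mathcal L)+2e$. A symplectic form $\omega$ determines a structure $\mathcal L_\omega$ with $c_1(\mathcal L_\omega)=-K_\omega$.

**Theorem 2.1** (Taubes [T1], [T2], [T3]). Let $\omega$ be a symplectic form with class in $\mathcal{FP}$.

1. $\mathcal L_\omega$ is $\mathcal{FP}$-basic.
2. If $\mathcal L_\omega\otimes e$ is $\mathcal{FP}$-basic and $e\ne0$ in $H^2(M;\mathbf Z)$, then for every $\omega$-compatible $J$ the class $e$ is a non-empty finite sum of classes of $J$-curves, with repetitions allowed. In particular $\omega\cdot e>0$.

Part 2 is the existence theorem of [T3]. It needs only that the equations have solutions for arbitrarily large Taubes perturbations, which any non-zero component of the invariant guarantees.

We also use two standard facts about a $J$-curve $C$ of genus $g$ (see [Mc1], [MS], [W, Chapter 2]). The adjunction inequality says that
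$$C^2+K_\omega\cdot C\ge 2g-2,\tag{2.1}$$
with equality only if $C$ is embedded. Next, for $J$ in a residual set of $\omega$-compatible structures, called *generic*, the $J$-curves of genus $g$ in the class $C$ form a manifold of dimension $2(g-1-K_\omega\cdot C)$. For such $J$, every $J$-curve therefore satisfies
$$K_\omega\cdot C\le g-1.\tag{2.2}$$

### §2.2. Further results used for the cones

The next two results are not needed for Theorem 1.

**Theorem 2.2** ([OT], extending [LL1]). If the Seiberg–Witten moduli space of $\mathcal L$ has expected dimension at least $b_1(M)$, the two invariants of $\mathcal L$ differ in degree $b_1$ by a generator of $\Lambda^{b_1}H^1(M;\mathbf Z)$. Hence $\mathcal L$ is basic for at least one component of $\mathcal P$.

For $\mathcal L_\omega\otimes e$ the expected dimension is $e^2-K_\omega\cdot e$.

**Theorem 2.3** ([OZ, §2.2]). For a residual set of $\omega$-compatible $J$, the space of $J$-curves of genus $g$ and class $C$ with a marked critical point is smooth of dimension $2(g-1-K_\omega\cdot C)-2$.

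In §4 we include this property in the meaning of "generic". By Sard's theorem, every $J$-curve is then homologous to an immersed $J$-curve.

## §3. Uniqueness of the canonical class

Every $E\in\mathcal E$ gives a diffeomorphism $r_E$, called a *reflection*, which acts on $H^2(M;\mathbf R)$ by
$$r_E^*x=x+2(x\cdot E)E.\tag{3.1}$$
Indeed, the sphere splits off a connected summand $\overline{CP}^2$. On this summand take complex conjugation, isotoped to be the identity on the ball used for the sum, and extend by the identity. Since $x\cdot r_E^*x\ge x^2$, a reflection preserves each component of $\mathcal P$.

**Lemma 3.1.** Let $\omega$ be a symplectic form with class in $\mathcal{FP}$, let $J$ be generic, and let $C$ be a $J$-curve. Then either $C\in\mathcal E_{K_\omega}$, or $a\cdot C>0$ for all $a\in\mathcal{FP}$.

*Proof.* By (2.1) and (2.2),
$$C^2\ \ge\ 2g-2-K_\omega\cdot C\ \ge\ g-1\ \ge\ -1.$$
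If $C^2<0$, all three inequalities are equalities. So $C$ is an embedded sphere with $C^2=K_\omega\cdot C=-1$.

Suppose $C^2\ge0$. The real class of $C$ is non-zero, since $\omega\cdot C>0$. Every $a\in\mathcal{FP}$ has negative definite orthogonal complement, so $a\cdot C\ne0$. As $\mathcal{FP}$ is connected, $a\cdot C$ has the sign of $\omega\cdot C$. ∎

**Theorem 1.** For any two symplectic canonical classes $K,K'$ of $M$ there is an orientation-preserving diffeomorphism $\phi$ with $\phi^*K'=\pm K$. If $M$ is minimal, then $K'=\pm K$.

*Proof.* Let $K=K_\omega$ and $K'=K_{\omega'}$. Small perturbations and positive rescalings do not change canonical classes, so we may assume that $[\omega]$ and $[\omega']$ are integral. Replacing $(\omega',K')$ by $(-\omega',-K')$ if necessary, we may assume that they lie in the same component $\mathcal{FP}$.

Let $\phi$ range over all compositions of reflections, including the identity. The numbers $\omega\cdot\phi^*\omega'$ are positive integers. Choose $\phi$ giving the least of them, and put $\eta=\phi^*\omega'$. If $M$ is minimal there are no reflections, so $\phi$ is the identity. By the choice of $\phi$ and (3.1),
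$$2(\omega\cdot E)(\eta\cdot E)=\omega\cdot r_E^*\eta-\omega\cdot\eta\ \ge\ 0\qquad\text{for all }E\in\mathcal E.\tag{3.2}$$
Fix a generic $\omega$-compatible $J$. Since $\omega$ is positive on $J$-curves, Lemma 3.1 and (3.2) give
$$\eta\cdot C\ge0\qquad\text{for every $J$-curve }C.\tag{3.3}$$

Write $\mathcal L_\eta=\mathcal L_\omega\otimes e$. Both $\mathcal L_\omega$ and $\mathcal L_\eta$ are $\mathcal{FP}$-basic by Theorem 2.1(1). Suppose $e\ne0$. By Theorem 2.1(2) for $\omega$, the class $e$ is a sum of $J$-curves, so $\eta\cdot e\ge0$ by (3.3). But $\mathcal L_\omega=\mathcal L_\eta\otimes(-e)$, so Theorem 2.1(2) for $\eta$ gives $\eta\cdot e<0$. This contradiction shows that $\mathcal L_\eta=\mathcal L_\omega$. Hence $\phi^*K'=K_\eta=K$ in $H^2(M;\mathbf Z)$. ∎

The proof identifies the Spin$^c$ structures themselves, so torsion in $H^2(M;\mathbf Z)$ needs no separate treatment.

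## §4. The cones $\mathcal C_K$ and $\mathcal C$

In §4.1 and in the proof of Theorem 3, $\omega$ is a symplectic form with canonical class $K$ and cohomology class in $\mathcal{FP}$, and $J$ is a generic $\omega$-compatible structure.

### §4.1. Curves and inflation

The first two lemmas are known; compare [L1] for the first, and [LL3] and [T4, Proposition 2.1] for the second. We derive both from §2.

**Lemma 4.1.** $(K\cdot E)(\omega\cdot E)<0$ for every $E\in\mathcal E$.

*Proof.* The Spin$^c$ structure of $r_E^*\omega$ is $\mathcal{FP}$-basic. Write it as $\mathcal L_\omega\otimes e$. Comparing first Chern classes by (3.1) gives $e=-(K\cdot E)E$ in real cohomology. Since $K$ is characteristic, $K\cdot E$ is odd, so $e\neq0$. Now Theorem 2.1(2) gives $\omega\cdot e>0$. ∎

**Lemma 4.2.** Every class in $\mathcal{FP}$ is a finite combination of $J$-curves with positive real coefficients.

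*Proof.* Every point of the open set $\mathcal{FP}$ is interior to a simplex with rational vertices in $\mathcal{FP}$. So it suffices to treat an integral class $e\in\mathcal{FP}$. Take $n>0$ so large that $n^2e^2-nK\cdot e\ge b_1$ and $\omega\cdot(ne-K)>0$, and put $\mathcal L=\mathcal L_\omega\otimes ne$.

We have $\mathcal L=\mathcal L_{-\omega}\otimes e'$ with $e'=ne-K$ in real cohomology. As $(-\omega)\cdot e'<0$, Theorem 2.1(2) for $-\omega$ shows that $\mathcal L$ is not $(-\mathcal{FP})$-basic. By Theorem 2.2 it is $\mathcal{FP}$-basic, so $ne$ is a sum of $J$-curves. ∎

A 2-form $\sigma$ *tames* $J$ if $\sigma(v,Jv)>0$ for all $v\neq0$. A closed form taming $J$ is symplectic. It has canonical class $K$, because the segment joining it to $\omega$ consists of taming forms.

The next proposition is a version of inflation. For inflation along configurations of curves see [LU] and [MO], and for inflation keeping $J$ tame see [Mc3], [Bu] and [Z]. Our proof borrows from Kähler geometry the idea of gluing a form that is positive near a subvariety to one with a logarithmic pole along it (see [DP]).

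**Proposition 4.3.** Let $C_1,\dots,C_k$ be distinct immersed $J$-curves, and let $a=[\omega]+\sum t_iC_i$ with all $t_i>0$. If $a\cdot C_i>0$ for every $i$, then $a$ is represented by a closed form taming $J$.

*Proof.* We use the metric $\omega(\cdot,J\cdot)$ and write $d^ch=-dh\circ J$. Let $f:\Sigma=\bigsqcup\Sigma_i\to M$ parametrize the curves, and put $Z=f(\Sigma)$. The set $S$ of points with more than one preimage is finite ([MS, Appendix E]).

*Step 1. Some closed form $\sigma$ in the class $a$ tames $J$ near $Z$.*

By the Poincaré lemma, choose $\sigma$ in the class $a$ with $\sigma=\omega$ near $S$. Then $f^*\sigma$ is positive near $f^{-1}(S)$ and has positive integral over each $\Sigma_i$. So there is a 1-form $\lambda$ on $\Sigma$ such that $f^*\sigma+d\lambda$ is a positive area form and $d\lambda=0$ near $f^{-1}(S)$. Subtracting an exact form, we may assume $\lambda=0$ near $f^{-1}(S)$. Extend $\lambda$ from the submanifold $Z\setminus S$ to a 1-form on $M$ vanishing near $S$, and add its differential to $\sigma$. Now $\sigma(v,Jv)>0$ whenever $v\ne0$ is based at $S$ or is tangent to $Z\setminus S$.

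Locally, take the product of the squared distances to the branches of $Z$. Patching by a partition of unity gives a smooth function $h\ge0$ on $M$ which vanishes on $Z$, and whose Hessian $H$ is positive on vectors transverse to $Z\setminus S$. At points of $Z$ we have $dh=0$, so
$$dd^ch(v,Jv)=H(v,v)+H(Jv,Jv)\ge0.$$
This is strictly positive on the compact set of unit vectors over $Z$ with $\sigma(v,Jv)\le0$. Adding a large multiple of $dd^ch$ to $\sigma$ therefore makes it tame $J$ along $Z$, and hence near $Z$.

*Step 2. On $M\setminus Z$ there are a smooth function $u$ and a smooth 1-form $\theta$ such that*
$$u\to-\infty\ \text{ at }Z,\qquad \theta-d^cu\ \text{ is bounded},\qquad \sigma=\omega-d\theta.\tag{4.1}$$

Let $N\subset f^*TM$ be the normal bundle of $f$. It is a Hermitian line bundle, with fibre norm $r$. For small $\delta\in(0,1)$ the exponential map $p:\{r<\delta\}\to M$ is a local diffeomorphism. A unitary connection gives an almost complex structure $J_0$ on the total space of $N$. Off the zero section it also gives the angular form $\alpha=-d\log r\circ J_0$, and $d\alpha$ is pulled back from $\Sigma$.

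Along the zero section $p^*J=J_0$, so $p^*J-J_0=O(r)$. Since $|d\log r|=O(1/r)$, the form $\alpha+d\log r\circ p^*J$ is bounded on $\{0<r\le\delta/2\}$.

Let $\kappa(r)\in[0,1]$ be a cutoff equal to $1$ near $0$ and to $0$ for $r\ge\delta/2$. Let $t$ be the locally constant function equal to $t_i/2\pi$ over $\Sigma_i$. Put
$$u=p_*(t\kappa\log r),\qquad\theta_0=p_*(t\kappa\alpha),$$
where $p_*$ is the sum over preimages. By compactness the number of preimages in $\{r\le\delta/2\}$ is bounded, so $\theta_0-d^cu$ is bounded. All terms of $u$ are non-positive, and $p(\{r<s\})$ is a neighborhood of $Z$ for each $s\in(0,\delta)$. Hence $u\to-\infty$ at $Z$.

The form $-d(\kappa\alpha)/2\pi$ extends smoothly over the zero section and has integral $1$ on each fibre, so it is a Thom form. Thus $-d\theta_0$ extends to a closed form on $M$ in the class $\sum t_iC_i=[\sigma-\omega]$. It follows that $\sigma=\omega-d\theta_0-d\beta$ for a smooth 1-form $\beta$ on $M$, and $\theta=\theta_0+\beta$ satisfies (4.1).

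*Step 3. Gluing.*

Let $c$ bound $|\theta-d^cu|$. For a unit vector $v$ put $x=du(v)$ and $y=du(Jv)$. Then
$$(du\wedge\theta)(v,Jv)\ \ge\ x^2+y^2-c|x|-c|y|\ \ge\ -c^2/2.\tag{4.2}$$
By Step 1 there are an open set $V\supset Z$ and $m\in(0,1]$ such that $\sigma(v,Jv)\ge m$ for unit vectors over $V$. Choose $R$ with $u>-R$ outside $V$, and $\epsilon>0$ with $\epsilon c^2<2m$. Let $\chi:\mathbf R\to[0,1]$ be smooth, equal to $1$ near $-\infty$ and to $0$ on $[-R,\infty)$, with $-\epsilon\le\chi'\le0$.

The form $(1-\chi(u))\theta$ vanishes near $Z$, so
$$\Omega=\sigma+d\big((1-\chi(u))\theta\big)$$
is a smooth closed form on $M$ in the class $a$. It equals $\sigma$ near $Z$. On $M\setminus Z$,
$$\Omega=(1-\chi(u))\,\omega+\chi(u)\,\sigma-\chi'(u)\,du\wedge\theta.$$
Since $\chi(u)=0$ outside $V$, (4.2) gives $\Omega(v,Jv)\ge m-\epsilon c^2/2>0$ for all unit vectors $v$. ∎

### §4.2. Determination of the cones

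**Theorem 3.** If $\mathcal{FP}$ is a component of $\mathcal P$ that meets $\mathcal C_K$, then
$$\mathcal C_K\cap\mathcal{FP}=\{a\in\mathcal{FP}\mid a\cdot E>0\text{ for all }E\in\mathcal E_K\}.$$

*Proof.* Lemma 4.1 shows that the left side is contained in the right.

Let $a$ belong to the right side. Scale $\omega$ down until $a-[\omega]\in\mathcal{FP}$. By Lemma 4.2, $a=[\omega]+\sum t_iC_i$ with $J$-curves $C_i$ and $t_i>0$. By Theorem 2.3 we may take the $C_i$ immersed, and after collecting terms they are distinct. Lemma 3.1 and the hypothesis on $a$ give $a\cdot C_i>0$ for all $i$. By Proposition 4.3, $a\in\mathcal C_K$. ∎

**Theorem 2.** If $M$ is minimal, $\mathcal C_K$ contains every component of $\mathcal P$ that it meets. In particular $\mathcal C=\mathcal P$.

*Proof.* The first assertion is Theorem 3 with $\mathcal E=\emptyset$. The second follows because $\mathcal C=-\mathcal C$ is non-empty. ∎

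**Theorem 4.** $\mathcal C=\{a\in\mathcal P\mid a\cdot E\neq0\text{ for all }E\in\mathcal E\}$.

*Proof.* Lemma 4.1 shows that no symplectic class is orthogonal to an element of $\mathcal E$.

Conversely, let $a$ belong to the right side. Take an integral symplectic form $\omega$ whose class lies in the same component as $a$. As $\phi$ ranges over compositions of reflections, the classes $x=[\phi^*\omega]$ are lattice points of fixed square with $a\cdot x>0$. Since $a^\perp$ is negative definite, only finitely many of them satisfy $a\cdot x\le a\cdot\omega$. So some $\eta=\phi^*\omega$ minimizes $a\cdot\eta$.

As in (3.2), $(a\cdot E)(\eta\cdot E)\ge0$ for all $E\in\mathcal E$. If $E\in\mathcal E_{K_\eta}$, then $\eta\cdot E>0$ by Lemma 4.1. Since $a\cdot E\ne0$, this forces $a\cdot E>0$. Theorem 3 now gives $a\in\mathcal C_{K_\eta}$. ∎
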